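# Width two by commutators: a short proof of the Bringmann–Ikenmeyer–Zuiddam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Ikenmeyer and Zuiddam proved that, in characteristic other than 2, width-2 algebraic branching programs approximate arithmetic formulas with polynomial overhead. We prove this by one short induction on matrices close to the identity, in which a sum is a product of matrices and a product is a commutator. The proof also gives better bounds. A separate final section shows that the theorem is false in characteristic 2.

## 1. The theorem

### Definitions

A *formula* over a field $\mathbb F$ is a binary tree with $+$ and $\times$ gates whose leaves are variables or constants. A single leaf has depth 0. A *width-2 algebraic branching program* (ABP) of length $m$ computes $(M_1\cdots M_m)_{11}$, where the $M_i$ are $2\times2$ matrices of affine linear forms. The classes $\mathbf{VP}_e$ and $\mathbf{VP}_2$ consist of the families, in polynomially many variables, that have polynomial-size formulas and polynomial-length width-2 ABPs respectively.

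A polynomial $g\in\mathbb F[\varepsilon,\mathbf x]$ *approximates* $f\in\mathbb F[\mathbf x]$ if $g|_{\varepsilon=0}=f$. Its *error degree* is $\deg_\varepsilon g$. A family is in $\overline{\mathbf C}$ if it is approximated by a family that lies in $\mathbf C$ over the field $\mathbb F(\varepsilon)$. It is in $\overline{\mathbf C}^{\rm poly}$ if the error degree can also be taken polynomially bounded.

The *continuant*, or generalized Fibonacci polynomial, is
$$K_m(y_1,\dots,y_m)=\big(Q(y_m)\cdots Q(y_1)\big)_{11},\qquad Q(y)=\begin{pmatrix}y&1\\1&0\end{pmatrix}.$$

**Theorem 1** (Bringmann–Ikenmeyer–Zuiddam [BIZ, Theorem 3.1, Corollary 3.8, Theorem 3.11]). *Let $\mathbb F$ be any field of characteristic other than 2.*

- **(a)** $\mathbf{VP}_e\subseteq\overline{\mathbf{VP}_2}^{\rm poly}$.
- **(b)** $\overline{\mathbf{VP}_2}=\overline{\mathbf{VP}_e}$.
- **(c)** *A family $(f_n)$ is in $\overline{\mathbf{VP}_e}$ if and only if each $f_n$ is approximated by some $K_m(\ell_1,\dots,\ell_m)$, with $m$ polynomially bounded in $n$ and the $\ell_i$ affine linear over $\mathbb F(\varepsilon)$.*

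### Previous work

Ben-Or and Cleve [BC] simulated formulas exactly in width 3. Allender and Wang [AW] showed that this is impossible in width 2.

The simplest proof of Theorem 1 that I know of is the original one. It represents $f$ by a matrix $Q(f)+O(\varepsilon)$. It builds a squaring gadget from eleven auxiliary $Q$-matrices, several with poles in $\varepsilon$, and combines three squarings into one multiplication. Squaring loses two orders of accuracy, so the proof substitutes $\varepsilon\mapsto\varepsilon^3$ at each product gate. The homogeneous variant in [DGIJL] and the 2026 quantitative treatment in [Fe] both rest on this construction.

Characteristic 2 was left open in [BIZ]. Dutta et al. [DIK+] showed that width-2 ABPs approximate every polynomial in that case too, with a size bound that is exponential in general.

### What is new

We represent $f$ by a matrix $I+t^kfA+O(t^{k+1})$, where $t$ is a formal parameter and the traceless matrix $A$ is allowed to vary. The squaring gadget, the reduction of products to squares and the repair of lost accuracy all become unnecessary. For a formula of depth $d$, the two proofs compare as follows.

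| | [BIZ] | This paper |
|---|---|---|
| Product gate | three squarings, 37 auxiliary matrices | one commutator, no auxiliary matrices |
| Negative powers of the parameter | at every product gate | once, at the output |
| Restoring accuracy | at every product gate | never |
| Number of $Q$-matrices | $45\cdot9^d$ | $8\cdot4^d+1$ |
| Error degree | $12\cdot25^d$ | $8\cdot8^d$ |

Multiplying by commutators is the idea of Barrington [Ba] and of [BC]. Estimate (2) below is standard. It drives the Solovay–Kitaev algorithm [DN] and its analogues for congruence subgroups [Di]. The new observation is that together these prove Theorem 1 directly.

Section 2 contains the whole proof. Section 3 recovers two refinements stated in [BIZ]. Section 4 is independent and shows that the hypothesis on the characteristic is necessary, which to my knowledge is also new.

### Two classical facts

Like [BIZ], we use the following facts, valid over every field.

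- **Balancing** (Brent [Br]). A formula with $s$ leaves has an equivalent formula of depth $O(\log s)$. To see this, choose a subformula $g$ with between $s/3$ and $2s/3$ leaves, and let $f_c$ be the formula with $g$ replaced by the constant $c$. Then $f=f_0+(f_1-f_0)g$, and we recurse on $f_0$, $f_1$ and $g$.
- **The easy inclusion** $\mathbf{VP}_2\subseteq\mathbf{VP}_e$. Multiply the matrices along a balanced binary tree.

## 2. The proof

Write $[B,C]=BC-CB$. The matrices
$$X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
satisfy $[X,Y]=H$, $[H,X]=2X$ and $[Y,H]=2Y$. Let $\mathcal A$ be the set of scalar multiples of $X$, $Y$ and $H$. Since $2\neq0$,
$$\text{every }A\in\mathcal A\text{ equals }[B,C]\text{ for some }B,C\in\mathcal A.\tag{1}$$

A *letter* is a matrix $I+ct^jyX$ or $I+ct^jyY$, where $c\in\mathbb F$, $y$ is a variable or $1$, and the *exponent* $j$ is at least 1. A *word* is a product of letters. Reversing a word and negating each $c$ gives its inverse, so the inverse is a word of the same length with the same exponents.

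Let $O(t^k)$ denote a matrix with entries in $t^k\mathbb F[t,\mathbf x]$. If $V=I+t^iP+O(t^{i+1})$ and $W=I+t^jR+O(t^{j+1})$ are words, then
$$VWV^{-1}W^{-1}=I+[V-I,\,W-I]\,V^{-1}W^{-1}=I+t^{i+j}[P,R]+O(t^{i+j+1}).\tag{2}$$
The first equality holds because $[V-I,W-I]=VW-WV$. The second holds because $V^{-1}W^{-1}=I+O(t)$.

**Lemma.** *Let $f$ have a formula of depth at most $d$. For every $A\in\mathcal A$ and every $k\ge2^{d+1}$, some word of length at most $4^{d+1}$, with exponents at most $k$, equals*
$$I+t^kfA+O(t^{k+1}).$$

*Proof.* We use induction on $d$.

*Leaf.* If $A$ is a multiple of $X$ or $Y$, then $I+t^kfA$ is a letter. If $A=cH$, apply (2) to the letters $I+ct^{k-1}fX$ and $I+tY$.

*Sum, $f=g+h$.* Multiply the words for $(g,A,k)$ and $(h,A,k)$.

*Product, $f=gh$.* Write $A=[B,C]$ by (1), and write $k=i+j$ with $i,j\ge2^d$. Apply (2) to the words for $(g,B,i)$ and $(h,C,j)$. The result has length at most $4\cdot4^d$, and $[gB,hC]=fA$. ∎

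**Proof of Theorem 1(a).** Let $W$ be the word given by the lemma for $A=X$ and $k=2^{d+1}$. Then
$$t^{-k}W_{12}=f+th\qquad\text{for some }h\in\mathbb F[t,\mathbf x].\tag{3}$$
The left side equals $(W\cdot t^{-k}Y)_{11}$, so it has a width-2 ABP of length at most $4^{d+1}+1$. Its degree in $t$ is at most $k\cdot4^{d+1}=8^{d+1}$. After balancing, both bounds are polynomial in the formula size. Put $t=\varepsilon$. ∎

**Proof of (b) and (c).** First we write (3) as a continuant. Let $D=\operatorname{diag}(t^{-k},1)$, so that
$$t^{-k}W_{12}=\big(DWD^{-1}Q(0)\big)_{11}.$$
Conjugation by $D$ only rescales the off-diagonal entry of each letter, and
$$I+\ell X=Q(\ell)Q(0),\qquad I+\ell Y=Q(0)Q(\ell).\tag{4}$$
Hence (3) is a continuant with at most $2\cdot4^{d+1}+1$ arguments, each affine linear over $\mathbb F[t,t^{-1}]$.

Now suppose that $g$ approximates $f$ and has a polynomial-size formula over $\mathbb F(\varepsilon)$. Apply the above to $g$ over the field $\mathbb F(\varepsilon)$. This gives a continuant of polynomial length with value $g+th$, where $h\in\mathbb F(\varepsilon)[t,\mathbf x]$. Choose a nonzero $q\in\mathbb F[\varepsilon]$ with $qh\in\mathbb F[\varepsilon,t,\mathbf x]$, and substitute $t=\varepsilon q$. The term $th$ now lies in $\varepsilon\mathbb F[\varepsilon,\mathbf x]$, so the continuant approximates $f$.

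Thus every family in $\overline{\mathbf{VP}_e}$ has the approximations described in (c). Any family with such approximations is in $\overline{\mathbf{VP}_2}$, because a continuant is a width-2 ABP. Finally, $\overline{\mathbf{VP}_2}\subseteq\overline{\mathbf{VP}_e}$ by the easy inclusion over $\mathbb F(\varepsilon)$. ∎

## 3. Two refinements stated in [BIZ]

**Variables and constants suffice as labels.** Each nonconstant argument of our continuant has the form $\alpha x$, with $x$ a variable and $\alpha\in\mathbb F(\varepsilon)$. To remove $\alpha$, put $\beta=(\alpha+1)/2$ and $\gamma=(\alpha-1)/2$. Then
$$Q(\alpha x)=(I+\beta^2xX)(I-\gamma^2xX)\,Q(0).$$
Omit a factor if it equals $I$. Otherwise the first two factors are the conjugates of $I+xX=Q(x)Q(0)$ by $\operatorname{diag}(\beta,1/\beta)$ and $\operatorname{diag}(\gamma,-1/\gamma)$. By Gaussian elimination and (4), every constant matrix of determinant $\pm1$ is a product of boundedly many constant $Q$-matrices. So all labels can be made variables or constants. The value is unchanged, and the length grows by a constant factor.

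**The polynomial closures.** From (a), [BIZ] also deduce $\overline{\mathbf{VP}_2}^{\rm poly}=\overline{\mathbf{VP}_e}^{\rm poly}$ "by taking closures". Here are the details.

Let $\mathbb F$ be infinite. If $g$ has error degree $e$, then $g|_{\varepsilon=0}$ is a linear combination of $e+1$ specializations of $g$, taken away from the poles of the formula's constants. With (a), this gives
$$\overline{\mathbf{VP}_e}^{\rm poly}\subseteq\mathbf{VP}_e\subseteq\overline{\mathbf{VP}_2}^{\rm poly}\subseteq\overline{\mathbf{VP}_e}^{\rm poly},$$
so the three classes coincide.

Over a finite field, I read this corollary as also requiring the formula's constants to have numerators and denominators of polynomial degree. Let $q_0$ be the product of the denominators. Then $q=q_0^{4^{d+1}}$ works in the proof of (b) and keeps the error degree polynomial. Without that reading, neither this argument nor the deduction in [BIZ] bounds the error degree. Theorem 1 needs no such convention.

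## 4. The hypothesis on the characteristic is necessary

In characteristic 2 we have $H=I$, and (1) fails. We now show that the theorem itself fails. Nothing in this section is needed for Theorem 1.

For $r\ge1$ put $N=5r$ and $n=N^{10}$, and define
$$p_r=\prod_{s=1}^r\ \sum_{\mathbf i\in[n]^4}x_{s,\mathbf i}\;y_{s,1,i_1}\,y_{s,2,i_2}\,y_{s,3,i_3}\,y_{s,4,i_4}.$$
With one more variable $z$, the polynomial $1+zp_r$ has a formula of size $O(rn^4)$, which is polynomial in $r$.

**Theorem 2.** *In characteristic 2, if a width-2 ABP of length $m$ approximates $1+zp_r$, then $(m+1)^7\ge N^{N/4}$. Hence $\mathbf{VP}_e\not\subseteq\overline{\mathbf{VP}_2}$.*

The proof works modulo squares, as in [GMT]. It uses relative rank with unequal block sizes, due to Limaye, Srinivasan and Tavenas [LST].

*Proof.* Let $\mathcal R$ be the polynomial ring over $\mathbb F(\varepsilon)$ modulo the squares of all the variables $x,y,z$. In characteristic 2, partial derivatives are well defined on $\mathcal R$, and $u^2=u(0)^2$ for all $u\in\mathcal R$.

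**The measure.** The variables of $p_r$ form $N$ blocks: $r$ large blocks $\{x_{s,\mathbf i}\}_{\mathbf i}$ of size $n^4$, and $4r$ small blocks $\{y_{s,j,i}\}_i$ of size $n$.

For a set $S$ of blocks, consider the monomials with exactly one variable from each block in $S$ and no other variables. Arrange their coefficients in $u$ as a matrix. Rows are indexed by the choices from large blocks, and columns by the choices from small blocks. Put
$$\rho_S(u)=\frac{\text{rank}}{\sqrt{\#\text{rows}\cdot\#\text{columns}}}\le1,$$
and write $\rho$ when $S$ contains all blocks. We use four properties.

1. $\rho(p_r)=1$, because its matrix is an identity matrix.
2. $\rho_S$ is subadditive, and $\rho_S(vu)\le\sum_{T\subseteq S}\rho_T(v)\rho_{S\setminus T}(u)$. This holds because the matrix of $vu$ is the corresponding sum of Kronecker products.
3. If $1\le|T|\le4$, then $\rho_T\le N^{-5}$. Indeed, if $T$ has $a$ large and $b$ small blocks, then $4a\neq b$, and $\rho_T\le n^{-|4a-b|/2}$.
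4. An upper bound on $\rho_S$ says that certain minors vanish. Since $\mathbb F(\varepsilon)$ is infinite, it suffices to prove such a bound for generic values of any parameters on which $u$ depends polynomially.

**Step 1. If $u=\prod_iq_i$ with all $\deg q_i\le2$, then $\rho_S(u)\le N^{-|S|/4}$.**

By property 4 and scaling, assume that every $q_i(0)=1$, so $q_i^2=1$. We use induction on $|S|$, the case $S=\emptyset$ being trivial.

Fix a block in $S$, and let $\theta=\sum_w w\,\partial_w$, summed over the variables of that block. This derivation fixes each monomial counted by $\rho_S$, so $\rho_S(u)=\rho_S(\theta u)$. By the product rule, $\theta u=vu$, where $v=\sum_iq_i\,\theta q_i$. This $v$ has degree at most 4 and no constant term. There are at most $N^4$ sets $T$ with $1\le|T|\le4$, so properties 2 and 3 give
$$\rho_S(u)\le N^4\cdot N^{-5}\cdot N^{-(|S|-4)/4}=N^{-|S|/4}.$$

**Step 2. If $g$ has a width-2 ABP of length $m$, then $\rho(g\,\partial_zg)\le(m+1)^7N^{-N/4}$.**

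By property 4, assume that the constant parts $M_i(0)$ are invertible. Let $C_i=M_1(0)\cdots M_i(0)$, with $C_0=I$, and replace $M_i$ by $C_{i-1}M_iC_i^{-1}$. Now every $M_i(0)=I$, and $g=e_1^{\mathsf T}M_1\cdots M_mC_me_1$. By the product rule, $g\,\partial_zg$ is a linear combination of the entries of the $m$ matrices
$$(M_1\otimes M_1)\cdots(M_i\otimes\partial_zM_i)\cdots(M_m\otimes M_m),\qquad1\le i\le m.\tag{5}$$

Let $\omega=e_1\otimes e_2+e_2\otimes e_1$. If $M_j=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $b^2=c^2=0$ in $\mathcal R$. Therefore $M_j\otimes M_j$ acts by
$$\omega\mapsto(ad+bc)\,\omega,\qquad e_1\otimes e_1\mapsto a^2\,e_1\otimes e_1+ac\,\omega,\qquad e_2\otimes e_2\mapsto d^2\,e_2\otimes e_2+bd\,\omega.$$
So in the basis $\omega,\ e_1\otimes e_1,\ e_2\otimes e_2,\ e_1\otimes e_2$, every factor of (5) except the $i$th is upper triangular. All entries of all factors have degree at most 2.

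Expand (5) in this basis. The index sequence of a nonzero term consists of two nondecreasing sequences in $\{1,2,3,4\}$, each of length at most $m$. For each $i$ there are at most $(m+1)^6$ such pairs. Hence $g\,\partial_zg$ is a linear combination of at most $(m+1)^7$ products of the kind bounded in Step 1, and the claim follows.

**Conclusion.** Suppose that $g$ approximates $1+zp_r$. Setting $\varepsilon=0$ cannot increase rank, and it turns $g\,\partial_zg$ into $(1+zp_r)p_r$, which equals $p_r$ modulo squares. Therefore
$$1=\rho(p_r)\le\rho(g\,\partial_zg)\le(m+1)^7N^{-N/4}.\qquad∎$$

Together, Theorems 1 and 2 show that $\overline{\mathbf{VP}_2}=\overline{\mathbf{VP}_e}$ if and only if $\operatorname{char}\mathbb F\ne2$.
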